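\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\BC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\Hyp{{\mathbf H}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\fn{{\mathfrak n}}
\def\fso{{\mathfrak{so}}}
\def\fsl{{\mathfrak{sl}}}
\def\Isom{{\rm Isom}}
\def\dev{{\rm dev}}

\newtheorem{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\begin{document}

\title[Contact threefolds with arbitrary fundamental group]
{Compact complex contact threefolds with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Two questions meet in this note.

The first is how many compact complex contact manifolds there are.
Hwang and Manivel \cite{hm} attached to a cubic form $c$ a rationally
chain connected contact manifold $X_c$, and looked for new contact
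manifolds among its compactifications. In the projective category
there is now nothing left to find. By \cite{kpsw,dem} and the recent
proof of the LeBrun--Salamon conjecture (\cite{oai,hlw}, see also
\cite{fu}), a projective contact manifold is an adjoint variety or a
projectivized cotangent bundle. Frantzen and Peternell \cite{fp}
raised the classification problem for arbitrary compact complex
manifolds. They showed that a contact threefold bimeromorphic to a
K\"ahler manifold is either Moishezon and rationally connected, or the
projectivized tangent bundle of a K\"ahler surface. In both cases its
fundamental group is that of a K\"ahler surface. The standard
non-K\"ahler examples in dimension three are fibred over a surface or
locally homogeneous, which also restricts their topology.

The second question is which groups occur as fundamental groups of
compact complex manifolds with a given holomorphic structure. Without
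any additional structure, Taubes \cite{taubes} proved that all
finitely presented groups occur in dimension three.

We show that a contact structure imposes no restriction:
{\it every finitely presented group is the fundamental group of a
compact complex contact threefold} (see the Theorem in section 4).
Three is the only dimension in which there is something to prove,
since in higher dimensions one can take projectivized cotangent
bundles. Our threefolds are rationally chain connected, and they
contain twistor conics, the curves on which the proof of the
LeBrun--Salamon conjecture rests. Nevertheless they have no
non-constant meromorphic function and are not fibred over a surface,
even bimeromorphically. Each group, including the trivial one, gives
infinitely many homotopy types.

The construction starts from a Kleinian group whose only torsion
elements are point reflections (Proposition 1). Such a group acts on
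an open subset of $\PP^3$ preserving the contact structure, and the
quotient has a contact resolution (Proposition 2). The use of
hyperbolic orbifolds and their twistor spaces to prescribe a
fundamental group is due to Panov and Petrunin \cite{pp}, who reproved
Taubes's statement in this way. Resolutions of such twistor spaces
already appear in the work of Fine and Panov \cite{finepanov}. The
groups of \cite{pp} contain rotations, which are an obstacle for
contact geometry, and groups with point reflections only were obtained
from them by Kapovich \cite{kap}. We need two further properties, so we
give a direct construction. What is new is mainly the passage from
these groups to contact manifolds.

In the last section we come back to $X_c$. For every cubic $c$ it has
a smooth projective contact compactification, and it gives rise to a
compact contact manifold which is neither an adjoint variety nor a
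projectivized cotangent bundle (Proposition 5). We do not settle the
analogues of the LeBrun--Salamon conjecture for singular Fano varieties
or for negative scalar curvature.

\section{Kleinian groups defined from presentations}

A {\it point reflection} of the hyperbolic space $\Hyp^3$ is an
isometry which fixes a point and acts as $-1$ on its tangent space. A
finitely generated discrete group $\Gamma$ of isometries of a
hyperbolic space is {\it convex cocompact} if its orbit maps are
quasi-isometric embeddings. It then acts properly discontinuously, with
compact quotient, on the complement of its limit set in the sphere at
infinity. We write $\Gamma_t$ for the subgroup generated by the
elements of finite order.

\begin{prop}
Let $G$ be a finitely presented group and $m\ge 1$. There is a convex
cocompact group $\Gamma\subset\Isom(\Hyp^3)$ such that:
\begin{enumerate}
\item every non-trivial element of finite order is a point reflection,
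and these form at least $m$ conjugacy classes;
\item $\Gamma/\Gamma_t\simeq G$;
\item $\Gamma$ contains two non-elementary subgroups preserving two
distinct planes.
\end{enumerate}
\end{prop}

\proof
{\it Step 1: a polyhedron.} Write $G$ as the quotient of the
fundamental group of a closed orientable surface by finitely many
essential loops. Add the boundaries of finitely many small discs
covering the surface, and put all the loops in general position. We may
assume that their union is a connected four-valent graph $\Theta$ whose
complementary regions are discs. Attach a $2$-cell to the surface along
each loop. This gives a finite $2$-complex $K$ with $1$-skeleton
$\Theta$ and $\pi_1(K)=G$. Three sheets meet along each edge, and the
link of each vertex is the $1$-skeleton of a tetrahedron.

\medskip
{\it Step 2: the model at a vertex.} Let $C\subset\Hyp^3$ be the
geodesic cone over the $1$-skeleton of a regular tetrahedron, with apex
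at its centre $o$. It consists of four rays and six plane sectors of
angle $\varphi=\arccos(-1/3)>\pi/2$. The three sectors along a ray make
angles $2\pi/3$. Let $d$ be the distance in $\Hyp^3$ and $d_C$ the path
metric of $C$. We claim that
\begin{equation}\label{cone}
d\le d_C\le d+\delta
\end{equation}
for an absolute constant $\delta$. Two points at distances $a,b$ from
$o$, seen from $o$ under the angle $\psi$, satisfy
$$\sinh^2\frac d2=\sinh^2\frac{a-b}2+\sinh a\,\sinh b\,\sin^2\frac\psi2.$$
The same formula gives $d_C$ if we replace $\psi$ by the minimum of
$\pi$ and the distance in the link of $C$. The latter is at most
$\mu\psi$ for an absolute constant $\mu\ge1$. Hence
$\sinh(d_C/2)\le\mu\sinh(d/2)$, and we can take $\delta=2\log\mu$.

\medskip
{\it Step 3: the edges.} Fix a number $R>0$, to be specified below, and
a large number $\ell>2R$. Let $P\subset\Hyp^2$ be the convex region
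bounded by a bi-infinite broken line with sides of length $\ell$ and
interior angles $\varphi$. For $\ell$ large, the shift $T$ by one side
is a translation whose axis lies in the interior of $P$. Its length
$\lambda$ is given by
$\cosh(\lambda/2)=\cosh(\ell/2)\sin(\varphi/2)$, so we may assume that
$2\lambda>\ell$. Then the sides of $P$ not containing a vertex $v$ are
at distance at least $\ell$ from $v$. For the two nearest ones this
holds because $\varphi$ is obtuse, and for the others by projection to
the axis.

Give length $\ell$ to the edges of $\Theta$. For each $2$-cell $f$ of
$K$, with $k$ sides, attach to $\Theta$ the infinite annulus
$P/\langle T^k\rangle$ in place of $f$. The resulting space $K'$
retracts onto $\Theta$. Its universal cover $\widetilde K'$ is made of
a tree and of copies of $P$, and the open ball of radius $\ell$ around
each vertex is a copy of the ball of radius $\ell$ around $o$ in $C$.
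In $C$, two points on different rays are at least as far from each
other as from $o$. Since $\ell>2R$, we deduce:

\medskip
$(*)$ {\it The closed ball of radius $R$ around a point $p$ of the tree
is a copy of a ball in $C$, and contains no translate of $p$ by a
non-trivial element of $\pi_1(\Theta)$.}

\medskip
Every permutation of three half-planes making angles $2\pi/3$ is
induced by a unique isometry of $\Hyp^3$ fixing their common boundary
pointwise. So if the ball around a vertex is embedded in $\Hyp^3$ as a
part of $C$, this embedding has a unique continuation to each
neighbouring vertex which keeps the three sheets plane. We obtain a map
$\widetilde K'\to\Hyp^3$, isometric on each copy of $P$, and
equivariant for a homomorphism $\rho:\pi_1(\Theta)\to\Isom(\Hyp^3)$.
The isometry $g_f=\rho(\partial f)$ preserves the plane $\Pi_f$
containing the corresponding copy of $P$, and acts on it as $T^k$. It
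may or may not exchange the two sides of $\Pi_f$.

\medskip
{\it Step 4: the faces.} The annulus $P/\langle T^k\rangle$ contains a
closed geodesic of length $b=k\lambda$. For an integer $s\ge3$, define
$h>0$ by
$$\sinh h\,\sinh\frac b{2s}=\cos\frac\pi s .$$
There is a hyperbolic quadrilateral with three right angles and one
angle $\pi/s$, whose sides not adjacent to this angle have lengths
$b/2s$ and $h$. From $2s$ copies of it we form an annulus with one
geodesic boundary of length $b$. The other boundary has $s$ sides and
angles $2\pi/s$. Fold each of these $s$ sides at its midpoint. All the
vertices are then identified to one point, of total angle $2\pi$. We
get a hyperbolic disc $D_f$ with $s$ cone points of angle $\pi$, whose
geodesic boundary has length $b$ and a collar of width $h$.

Note that $h\to\infty$ when $s\to\infty$. We choose $s=s_f\ge m$ such
that $h>R$, and such that $s$ is odd exactly when $g_f$ exchanges the
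sides of $\Pi_f$. We cut each annulus along its closed geodesic and
replace the infinite part by $D_f$. This gives back $K$, now with a
metric and with cone points. The closed $R$-neighbourhoods of $\Theta$
in $K$ and in $K'$ are the same; call this neighbourhood $N$.

Put the group $\ZZ/2$ at each cone point, and let $\Gamma$ be the
orbifold fundamental group of $K$. It is generated by $\pi_1(\Theta)$
and by elements $r_{f,i}$, with the relations
$$r_{f,i}^2=1,\qquad \partial f=r_{f,1}\cdots r_{f,s_f}.$$
The orbifold group $\Gamma_f$ of $D_f$ is the free product of the
groups $\langle r_{f,i}\rangle$. It acts faithfully on $\Pi_f$ as a
non-elementary Fuchsian group, the $r_{f,i}$ being half-turns with
product $T^k$. Let $\rho(r_{f,i})$ be the point reflection of $\Hyp^3$
with the same centre. Each of these exchanges the sides of $\Pi_f$, so
their product is $g_f$ by our choice of parity. Thus $\rho$ extends to
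$\Gamma$, and is injective on each $\Gamma_f$.

In particular the local groups inject into $\Gamma$. Therefore $K$ has
an orbifold universal cover $\widetilde K$
(\cite{bh}, Chapter III.$\mathcal C$). This is a proper geodesic space,
on which $\Gamma$ acts properly and cocompactly, and freely away from
the cone points. The map of Step 3 extends to a length-preserving
$\rho$-equivariant map $\dev:\widetilde K\to\Hyp^3$.

\medskip
{\it Step 5: discreteness.} Let $[x,y]$ be a shortest path in
$\widetilde K$, of length at most $R$. We claim that
\begin{equation}\label{local}
d(\dev\,x,\dev\,y)\ge d_{\widetilde K}(x,y)-\delta .
\end{equation}
If $[x,y]$ misses the preimage of $\Theta$, its image is a geodesic and
the claim is clear. Otherwise it contains a point $p$ of this preimage.
It then lies over $N$, and lifts to the universal cover of $N$, which
is contained in $\widetilde K'$. By $(*)$ we can see it as a path in
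$C$. A shorter path in $C$ with the same ends would stay within
distance $R$ of $p$, and would project to a shorter path in
$\widetilde K$. So our path is a shortest path in $C$, and
\eqref{local} follows from \eqref{cone}.

In $\Hyp^3$, a path which satisfies \eqref{local} on all subpaths of
length at most $R_0$ is a quasi-geodesic, where $R_0$ and the
quasi-geodesic constants depend only on $\delta$
(\cite{cdp}, Chapter 3). We take $R\ge R_0$. Then $\dev$ is a
quasi-isometric embedding with {\it absolute} constants, and
$\rho(\Gamma)$ is discrete and convex cocompact.

\medskip
{\it Step 6: torsion.} Let $\gamma\in\Gamma$ be such that
$\rho(\gamma)$ has finite order. The circumcentre of an orbit of
$\langle\rho(\gamma)\rangle$ in $\dev(\widetilde K)$ is a fixed point,
and lies in the convex hull of this orbit. By the Morse lemma and the
thinness of hyperbolic simplices, it is within an absolute distance of
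$\dev(\widetilde K)$. Hence there is $x\in\widetilde K$ with
$d_{\widetilde K}(x,\gamma x)\le R_1$, for an absolute constant $R_1$.
We now fix $R=\max(R_0,R_1)$.

Suppose that $[x,\gamma x]$ contains a point $p$ over $\Theta$. Then
$[p,\gamma x]\cup\gamma[x,p]$ projects to a loop in $N$ of length at
most $R$. By $(*)$ this loop is null-homotopic in $N$, so $\gamma p=p$
and $\gamma=1$. If there is no such $p$, then $\gamma$ preserves a
component of the preimage of an open face, so it is conjugate into some
$\Gamma_f$. As $\rho$ is injective on $\Gamma_f$, the element $\gamma$
has finite order. It is therefore trivial or conjugate to some
$r_{f,i}$.

This shows that $\rho$ is injective, and that all non-trivial torsion
elements are point reflections. For fixed $f$, the $r_{f,i}$ are
pairwise non-conjugate, since they have distinct images in the quotient
$(\ZZ/2)^{s_f}/\langle(1,\ldots,1)\rangle$ of $\Gamma$. This proves
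(1). Killing the $r_{f,i}$ in the presentation of $\Gamma$ leaves
$\pi_1(K)$, which proves (2). For (3), take the conjugates of the
groups $\Gamma_f$ associated to two sheets along an edge of
$\widetilde K$. \qed

\section{Contact structures}

Let $\HH$ denote the quaternions. We identify $\BC^4$ with $\HH^2$ by
$u_k=z_k+jw_k$, with scalars acting on the right. The group $Sp(1,1)$
preserves the quaternionic Hermitian form
$\bar u_1v_1-\bar u_2v_2$. Writing this form as $h_0+j\omega$, with
$h_0$ and $\omega$ complex valued, we find
$$\omega=dz_1\wedge dw_1-dz_2\wedge dw_2 .$$
So $PSp(1,1)$ acts on $\PP^3$ preserving the contact distribution
defined by
$$\theta=z_1dw_1-w_1dz_1-z_2dw_2+w_2dz_2 .$$
The twistor fibration
$$\tau:\PP^3\longrightarrow S^4=\HH\cup\{\infty\},\qquad
[u]\longmapsto u_1u_2^{-1},$$
is equivariant, and its fibres are lines. Since
$\omega(u,uj)=|u_1|^2-|u_2|^2$, the fibres over the complement of the
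unit sphere $S^3$ are transverse to the contact distribution.

On $S^4$, the group $PSp(1,1)$ acts as the group of
orientation-preserving M\"obius transformations of the unit ball, that
is, as $\Isom^+(\Hyp^4)$. Let $\Hyp^3\subset\Hyp^4$ be the unit ball of
${\rm Im}\,\HH$, and $S^2$ its boundary. Each isometry of $\Hyp^3$ has
a unique orientation-preserving extension to $\Hyp^4$, so that
$$\Isom(\Hyp^3)\subset PSp(1,1).$$
The point reflection at the origin becomes $\sigma={\rm diag}(-1,1)$,
which acts on $S^4$ by $x\mapsto-x$. Its fixed locus in $\PP^3$ is the
union of the two lines $\tau^{-1}(0)$ and $\tau^{-1}(\infty)$.

Now let $\Gamma$ be as in Proposition 1. After conjugation we may
suppose that $\sigma\in\Gamma$. Let $\Lambda\subset S^2$ be the limit
set of $\Gamma$, and put
$$\Omega=S^4\setminus\Lambda,\qquad U=\tau^{-1}(\Omega).$$
These open sets are connected. As a M\"obius group of $S^4$, the group
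$\Gamma$ acts on $\Hyp^5$ and preserves the totally geodesic $\Hyp^3$
bounded by $S^2$. It is thus still convex cocompact, with the same
limit set. So it acts properly discontinuously and cocompactly on
$\Omega$, hence on $U$.

The stabilizer of a point of $\Omega$ is finite, so it fixes a point of
$\Hyp^3$. By Proposition 1 (1), it is trivial or generated by one point
reflection. The points of $U$ with non-trivial stabilizer therefore
form a locally finite union of disjoint fibres of $\tau$, which we call
the {\it fixed lines}. Let $\widehat U$ be the blow-up of $U$ along the
fixed lines, and
$$X_\Gamma=\widehat U/\Gamma .$$

\begin{prop}
The space $X_\Gamma$ is a compact connected complex threefold. The
contact distribution of $\PP^3$ induces a contact structure on the
whole of $X_\Gamma$.
\end{prop}

\proof
Away from the fixed lines, $\Gamma$ acts freely and preserves the
contact distribution. Every point reflection is conjugate to $\sigma$
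in $PSp(1,1)$, and the two fixed lines of $\sigma$ play symmetric
roles. So it is enough to work near the line $z_1=w_1=0$, say in the
chart $z_2=1$. With $(z,w,t)=(z_1,w_1,w_2)$ we have
$$\theta=z\,dw-w\,dz-dt,\qquad \sigma(z,w,t)=(-z,-w,t).$$
In the chart $w=zv$ of the blow-up, $\sigma$ acts by
$(z,v,t)\mapsto(-z,v,t)$. The quotient is smooth, with coordinates
$(y,v,t)$ where $y=z^2$. The invariant form $\theta$ descends to
$$\theta=y\,dv-dt,$$
which is holomorphic and contact, including along $y=0$. The other
charts are treated in the same way. These local extensions of the
distribution agree on a dense open set, so they glue. \qed

\medskip
\noindent {\it Remark}. This is where rotations would cause trouble. A
half-turn of $\Hyp^3$ fixes Legendrian lines in $\PP^3$. In suitable
local coordinates, with $\theta=dw-p\,du$, it acts by
$(u,p,w)\mapsto(u,-p,-w)$. After blowing up and dividing, the
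distribution is the kernel of $dy-2yv\,du$, where $y=w^2$ and $v=p/w$.
This form is degenerate along $y=0$.

\section{Fundamental groups and rational curves}

\begin{prop}
We have $\pi_1(X_\Gamma)\simeq G$ and $b_2(X_\Gamma)\ge m$.
\end{prop}

\proof
We use Armstrong's theorem \cite{arm}: if a group acts properly
discontinuously on a simply connected manifold, the fundamental group
of the orbit space is the quotient of the group by the subgroup
generated by the elements which have a fixed point. Apply it to the
group of all lifts of elements of $\Gamma$ to the universal cover of
$\widehat U$. The elements of $\Gamma$ with a fixed point in
$\widehat U$ are those of finite order, so we get an exact sequence
$$\pi_1(\widehat U)\longrightarrow\pi_1(X_\Gamma)\longrightarrow
\Gamma/\Gamma_t\longrightarrow1 .$$
We must show that the first map is trivial.

Blow-ups and $\PP^1$-bundles do not change the fundamental group, so
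$\pi_1(\widehat U)=\pi_1(\Omega)$. The set $S^2\setminus\Lambda$ is a
closed submanifold of $\Omega$ of real codimension two. Hence
$\pi_1(\Omega)$ is a quotient of $\pi_1(S^4\setminus S^2)=\ZZ$, and is
generated by the circle $\RR\cup\{\infty\}$. This circle lifts to the
set of real points of the line $w_1=w_2=0$. That line is not a fixed
line, so the circle lifts further to a $\sigma$-invariant circle in
$\widehat U$, on which $\sigma$ acts as a reflection. Its map to
$X_\Gamma$ factors through an interval, and is null-homotopic. Thus
$\pi_1(X_\Gamma)\simeq\Gamma/\Gamma_t\simeq G$.

Each $\Gamma$-orbit of fixed lines gives a divisor
$E_i\simeq\PP^1\times\PP^1$ in $X_\Gamma$. These divisors are disjoint,
and there are at least $m$ of them. If $e_i$ is a fibre of $E_i$ over
the corresponding fixed line, then $E_i\cdot e_j=-2\delta_{ij}$. So
their classes are linearly independent. \qed

\medskip
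A {\it twistor conic} in a contact threefold is a smooth rational curve
which is transverse to the contact distribution and has normal bundle
$\cO(1)\oplus\cO(1)$.

\begin{prop}
\begin{enumerate}
\item A dense open subset of $X_\Gamma$ is covered by twistor conics.
\item $X_\Gamma$ is rationally chain connected.
\item Every meromorphic function on $X_\Gamma$ is constant.
\item There is no dominant meromorphic map from $X_\Gamma$ to a compact
complex surface, and $X_\Gamma$ is not bimeromorphic to a K\"ahler
manifold.
\end{enumerate}
\end{prop}

\proof
If $x\in\Omega\setminus S^3$ has trivial stabilizer, a neighbourhood of
the line $\tau^{-1}(x)$ embeds in $X_\Gamma$. The image of this line is
a twistor conic, which proves (1).

Let $U^0\subset U$ be the complement of the fixed lines. It is
connected and is a union of fibres of $\tau$. Take $x\in U^0$ and
another point $x'$ on the same fibre. For $y$ close to $x$, the line
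joining $x'$ to $y$ is contained in $U^0$. So the classes for the
relation of being joined by a chain of lines in $U^0$ are open, and
there is only one. Finally, a line which is close to a fixed line and
meets it in exactly one point gives a rational curve joining the
corresponding divisor $E_i$ to the image of $U^0$. Since $E_i$ is
rationally connected, (2) follows.

A meromorphic function on $X_\Gamma$ gives a $\Gamma$-invariant
meromorphic function $F$ on $U$. By a theorem of Barth \cite{barth}, a
meromorphic function on a connected neighbourhood of a line in $\PP^3$
is rational. So the stabilizer of $F$ in
$PSp_4(\BC)=SO_5(\BC)$ is an algebraic group containing $\Gamma$. A
non-elementary Fuchsian group is Zariski dense in $SO(2,1)$. By
Proposition 1 (3), the Lie algebra of the stabilizer therefore contains
two distinct subalgebras $\fso_3(\BC)$ of the complexification
$\fso_4(\BC)$ of the Lie algebra of $\Isom(\Hyp^3)$. Each is a maximal
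subalgebra, because $\fso_4/\fso_3$ is an irreducible $\fso_3$-module.
So $F$ is invariant under $\fso_4(\BC)=\fsl_2\times\fsl_2$. This
algebra acts on the spin representation $\BC^4=\BC^2\oplus\BC^2$ with
an open orbit. Hence $F$ is constant, which is (3).

Let $X_\Gamma\dashrightarrow S$ be a dominant meromorphic map to a
smooth compact surface. The small deformations of a twistor conic from
(1) are lines in an open subset of $\PP^3$. Those which avoid the
indeterminacy locus form a connected dense family, and they join
general pairs of points in two open sets. Their images in $S$ are
homologous curves, and we can find two of them which are distinct and
meet. So $S$ contains a curve of positive self-intersection, and is
projective. This contradicts (3). If $X_\Gamma$ were bimeromorphic to a
K\"ahler manifold, it would be Moishezon or a $\PP^1$-bundle over a
surface, by the theorem of \cite{fp} recalled in the introduction. We
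have excluded both cases. \qed

\medskip
Letting $m$ tend to infinity, we obtain our main result.

\begin{thm}
For every finitely presented group $G$, there are infinitely many
compact connected complex contact threefolds with fundamental group
$G$, no two of which are homotopy equivalent. They can be chosen
rationally chain connected, containing twistor conics, and of algebraic
dimension zero. None of them is bimeromorphic to a K\"ahler manifold or
to a $\PP^1$-bundle over a surface.
\end{thm}

\begin{cor}
Let $n\ge1$. A group is the fundamental group of a compact complex
contact manifold of dimension $2n+1$ if and only if it is finitely
presented.
\end{cor}

\proof
For $n\ge2$, take the projectivized cotangent bundle of
$X_\Gamma\times\PP^{n-2}$. \qed

\section{Compactifications}

We recall the construction of \cite{hm}. Let $c$ be a cubic form on a
vector space $V$ of dimension $p\ge1$, such that the map
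$S^2V\to V^*$ defined by $c$ is surjective. Let $W$ be a symplectic
plane. The graded Lie algebra
$$\fn=\fn_1\oplus\fn_2\oplus\fn_3=(V\otimes W)\oplus V^*\oplus W$$
has brackets
$$[v\otimes w,v'\otimes w']=(w\wedge w')\,c(v,v',\cdot),\qquad
[v^*,v\otimes w]=v^*(v)\,w .$$
Put ${\bf G}=\exp(\fn)\rtimes SL(W)$. Fix a line $l\subset W$, with
stabilizer $B\subset SL(W)$, and let $\fa=V\otimes l$. Then
$$X_c={\bf G}/(\exp(\fa)\rtimes B)$$
is a simply connected manifold of dimension $2p+3$, fibred in affine
spaces over $\PP W$. It has an invariant contact structure, whose
hyperplane at the base point is
$$D=\fn_1/\fa\,\oplus\,V^*\oplus\,l\,\oplus\,T_l\PP W .$$
The points of $X_c$ lying over the identity of $\exp(\fn)$ form a
section $C_0$ of the fibration. For $t\in\BC^*$, multiplication by
$t^i$ on $\fn_i$ induces a contact automorphism $\delta_t$ of $X_c$,
which fixes $C_0$.

\begin{prop}
\begin{enumerate}
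\item For every $c$, the manifold $X_c$ is a dense open subset of a
smooth projective contact variety, whose contact structure extends that
of $X_c$.
\item For $0<|t|<1$, the quotient
$(X_c\setminus C_0)/\langle\delta_t\rangle$ is a compact contact
manifold, which is neither an adjoint variety nor a projectivized
cotangent bundle.
\end{enumerate}
\end{prop}

\proof
The subspace ${\mathfrak k}=\fa\oplus V^*\oplus l$ is a subalgebra of
$\fn$, normalized by $B$. The quasi-projective manifold
$A={\bf G}/(\exp({\mathfrak k})\rtimes B)$ has dimension $p+2$. The
fibre of $X_c\to A$ through the base point has tangent space
$V^*\oplus l\subset D$. By homogeneity, each contact hyperplane of
$X_c$ is thus the preimage of a hyperplane tangent to $A$. This defines
an equivariant map over $A$,
$$\iota:X_c\longrightarrow\PP(T^*A),$$
which pulls back the tautological contact form to that of $X_c$. Both
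manifolds are contact of dimension $2p+3$, so $\iota$ is \'etale. The
vector group $V^*\oplus l$ acts simply transitively on the fibre of
$X_c\to A$, and it has no non-trivial finite subgroup. Hence $\iota$ is
injective on this fibre, and is an open immersion. For any smooth
projective compactification $\bar A$ of $A$, the variety
$\PP(T^*\bar A)$ satisfies (1).

In exponential coordinates on the fibres of $X_c\to\PP W$, the
automorphism $\delta_t$ is linear with positive weights. So the
quotient in (2) is a bundle of Hopf manifolds over $\PP W$, and is a
compact contact manifold. Its fundamental group is $\ZZ$, so it is not
an adjoint variety. If it were a projectivized cotangent bundle, it
would contain a copy of $\PP^{p+1}$, which would lift to $X_c$. Since
$p+1\ge2$, this copy would lie in a fibre over $\PP W$. This is
impossible, the fibres being affine. \qed

\medskip
\noindent {\it Remark}. Proposition 6 of \cite{hm} states that a smooth
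projective contact compactification exists only when $c$ is the norm of
a semi-simple Jordan algebra. By (1), that statement needs an
additional hypothesis, such as $b_2=1$. This is the setting of the
results of Kebekus \cite{keb} used in its proof.

\end{document}
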